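# Pascal's theorem for rational normal curves by splitting and gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Caminata–Schaffler generalization of Pascal's theorem, in every characteristic and including configurations in special position. The key step is that a configuration satisfying the Pascal conditions is either in general position or splits into two smaller ones joined at a point. The argument works for any number of points, so it also proves a conjecture of Caminata, Giansiracusa, Moon and Schaffler.

## 1. The theorem

Let $k$ be an algebraically closed field. We use the same letter for a point of $\mathbb P^d$ and a vector representing it. Points are in *general position* if any $d+1$ or fewer of them are linearly independent. Curves are reduced and projective.

A *rational normal curve* is the image of a map $\mathbb P^1\to\mathbb P^d$ given by a basis of the binary forms of degree $d$. A *quasi-Veronese curve* is a connected curve of degree $d$ that spans $\mathbb P^d$. Let $V_{d,n}\subseteq(\mathbb P^d)^n$ be the closure of the set of $n$-tuples of distinct points lying on a rational normal curve. We call its elements *limit tuples*. Omitting the word "distinct" gives the same closure.

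Let $P_1,\dots,P_n\in\mathbb P^d$, and let $I=\{i_1<\dots<i_6\}$ and $J=\{j_1<\dots<j_{d-2}\}$ be disjoint sets of indices. Put $p_r=P_{i_r}$, $p_7=p_1$, and $[x\,y\,z]=\det(x,y,z,P_{j_1},\dots,P_{j_{d-2}})$. Define

$$q_r=[p_r\,p_{r+3}\,p_{r+4}]\,p_{r+1}-[p_{r+1}\,p_{r+3}\,p_{r+4}]\,p_r\quad(r=1,2,3),\qquad \Pi_{I,J}=[q_1\,q_2\,q_3].$$

In Grassmann–Cayley notation, with $P_J=P_{j_1}\cdots P_{j_{d-2}}$, this is by definition

$$\Pi_{I,J}=(p_1p_2\wedge p_4p_5P_J)\vee(p_2p_3\wedge p_5p_6P_J)\vee(p_3p_4\wedge p_6p_1P_J)\vee P_J .$$

In general position, $q_r$ is the point where the line $p_rp_{r+1}$ meets the hyperplane $p_{r+3}p_{r+4}P_J$. The equation $\Pi_{I,J}=0$ then says that $q_1,q_2,q_3,P_{j_1},\dots,P_{j_{d-2}}$ lie on a hyperplane.

**Theorem.** *Let $d\ge2$ and $n\ge d+4$. Let $P_1,\dots,P_n$ be points, not necessarily distinct, that span $\mathbb P^d$. The following are equivalent:*

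1. *$(P_1,\dots,P_n)\in V_{d,n}$;*
2. *the points lie on a quasi-Veronese curve;*
3. *$\Pi_{I,J}=0$ for all $I,J$.*

*Points in general position satisfy these conditions if and only if they lie on a rational normal curve.*

### Previous results

The case $n=d+4$ is the main result of Caminata and Schaffler [CS, Theorems A and B]. They lift van der Waerden syzygies and use the straightening algorithm to reduce to two results of Caminata, Giansiracusa, Moon and Schaffler. The first gives equations for $V_{d,d+4}$ among spanning configurations, using the Gale transform and Goppa duality [CGMS, Theorem 4.19]. The second is the equivalence of (1) and (2), proved with the Kontsevich space of stable maps [CGMS, Proposition 2.7]. I know of no other proof of the full statement.

Ciliberto and Miranda [CM, §1] observed that, in general position, (3) says that certain plane projections lie on conics. They gave a short proof for $d+4$ points in general position, by induction and residual intersection of cones, and showed that $d-1$ of the conditions suffice there. They do not treat special position.

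For arbitrary $n$, the equivalence of (1) and (3) amounts to the conjecture in [CGMS, Theorem 1.2]. It was proved there for $d\le3$ and for $n=d+4$. It was proved for points in general position in [CCS, §3], where the general case is still stated as a conjecture.

### What is new

The proof below uses linear algebra, basic facts about the Zariski topology, and the fact that a hyperplane not containing an irreducible curve of degree $\delta$ meets it in at most $\delta$ points, with equality for a general hyperplane. It needs no syzygies, Gale duality or moduli spaces, and no result from the papers above.

General position is handled by one rank computation (Lemma 4). The main new step is the reduction of special position to general position (Lemma 5). A single induction then produces both the curve in (2) and the degeneration in (1). To my knowledge, this is also the first proof of the conjecture of [CGMS].

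## 2. What the equations say

Let $X$ be a finite set spanning $\mathbb P^d$, with $d\ge1$. A *projection of $X$* is the set of nonzero images of its points in $\mathbb P(k^{d+1}/K)$, where $K$ is spanned by some points of $X$. We allow $K=0$.

Call $X$ **conical** if each of its projections to a plane lies on a conic, possibly degenerate. For $d=1$ the condition is empty. A projection of a projection is a projection, so *projections of conical sets are conical*.

We first recall Pascal's theorem in its classical form as an identity (see [St, Example 3.4.3] and [CM, §1.1]), and include a proof.

**Lemma 1.** *Let $d=2$. For any vectors $p_1,\dots,p_6\in k^3$ we have $\Pi=\pm D$, where $\Pi=[q_1\,q_2\,q_3]$ and $D$ is the determinant of the values of the six quadratic monomials at $p_1,\dots,p_6$.*

*Proof.* Both sides are polynomials, and both are multiplied by $(\det g)^4$ when $g\in\mathrm{GL}_3$ is applied to the vectors. By density we may therefore assume that $(p_1,\dots,p_6)=(e_1,a,e_2,b,e_3,c)$, where the product $N$ of the nine coordinates of $a,b,c$ is nonzero. Writing $-q_2,q_1,q_3$ as rows gives

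$$\Pi=\begin{vmatrix}a_1c_1&a_1c_2&a_3c_1\\ a_2b_1&a_2b_2&a_3b_2\\ b_1c_3&b_3c_2&b_3c_3\end{vmatrix}
=N\begin{vmatrix}1/b_1&1/c_1&1/a_1\\ 1/b_2&1/c_2&1/a_2\\ 1/b_3&1/c_3&1/a_3\end{vmatrix}
=\begin{vmatrix}b_2b_3&c_2c_3&a_2a_3\\ b_1b_3&c_1c_3&a_1a_3\\ b_1b_2&c_1c_2&a_1a_2\end{vmatrix}=\pm D.$$

For the second equality, divide the rows by $a_1c_1,\ a_2b_2,\ b_3c_3$ and the columns by $b_1,\ c_2,\ a_3$. ∎

**Lemma 2.** *Condition (3) holds if and only if the set $\{P_1,\dots,P_n\}$ is conical.*

*Proof.* If the $P_j$ with $j\in J$ are dependent, then $\Pi_{I,J}=0$. Otherwise they span a subspace $K$ of codimension three, and every plane projection arises in this way. The bracket $[x\,y\,z]$ is then the determinant on $k^{d+1}/K$ in a suitable basis.

By Lemma 1, the $\Pi_{I,J}$ for this $J$ are, up to sign, the $6\times6$ minors of the matrix of values of the quadratic monomials at the images of the $P_i$, $i\notin J$. They all vanish exactly when some nonzero quadratic form vanishes at all these images. ∎

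## 3. Necessity, and the case of general position

**Lemma 3.** *Let $d\ge2$. A finite set $X$ that spans $\mathbb P^d$ and lies on a connected curve $C$ of degree at most $d$ is conical.*

*Proof.* This is clear for $d=2$. For $d>2$, by induction it suffices to show that the projection of $X$ from any $p\in X$ lies on a connected curve of degree at most $d-1$.

Count a point as having degree $0$. Projection from $p$ does not increase the degree of an irreducible curve, and it lowers the degree if the curve contains $p$. To see this, intersect with a general hyperplane through $p$.

Let $C_1,\dots,C_m$ be the closures of the connected components of $C\setminus\{p\}$. Each contains $p$, because $C$ is connected. So the closure of the image of $C_r\setminus\{p\}$ is a point or a connected curve, of degree at most $\deg C_r-1$. Connect these $m$ sets by at most $m-1$ lines. The total degree is at most $(d-m)+(m-1)=d-1$. ∎

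The next proof uses the classical parametrization from Castelnuovo's lemma [H, Theorem 1.18].

**Lemma 4.** *A conical set $X\subset\mathbb P^d$ in general position lies on a rational normal curve.*

*Proof.* If $|X|<d+3$, enlarge $X$ to $d+3$ points in general position. It remains conical, because any five points of a plane lie on a conic.

Take $d+1$ points of $X$ as the coordinate points $e_0,\dots,e_d$. Every other $x\in X$ has all its coordinates nonzero. Let $M$ be the matrix with one column $(1/x_0,\dots,1/x_d)$ for each such $x$.

Keeping only three coordinates $i,j,l$ is a plane projection of $X$. A conic containing the image passes through the three coordinate points, so it has the form $\alpha x_jx_l+\beta x_ix_l+\gamma x_ix_j=0$. Hence every column of $M$ satisfies
$$\alpha/x_i+\beta/x_j+\gamma/x_l=0 .$$
Thus any three rows of $M$ are dependent, and $\operatorname{rank}M\le2$.

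Choose two non-coordinate points $a,b\in X$. By general position $a_ib_j\ne a_jb_i$ for $i\ne j$, so the linear forms $\ell_i(s,t)=s/a_i+t/b_i$ are pairwise non-proportional. Consider the map
$$(s:t)\longmapsto\Big(\prod_{j\ne0}\ell_j:\dots:\prod_{j\ne d}\ell_j\Big)=(1/\ell_0:\dots:1/\ell_d).$$
It sends the zero of $\ell_i$ to $e_i$. So its $d+1$ components are independent, and its image is a rational normal curve through $e_0,\dots,e_d$. Every column of $M$ is a combination of the columns of $a$ and $b$, which says that the remaining points of $X$ lie on this curve. ∎

Lemmas 1–4 already prove the general-position theorem [CS, Theorem A].

## 4. Splitting and gluing

The splitting rests on one fact: if a conic contains three distinct points of a line, then its points off that line are collinear. The shortest-path technique is borrowed from matroid connectivity. The lemma is related to Walton's excluded-minor characterization of uniform matroids among 3-connected ones (see [CO]), which we do not use.

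**Lemma 5 (splitting).** *Let $X\subset\mathbb P^d$ be conical and not in general position. Then there are proper subspaces $E,F\subset k^{d+1}$ and a vector $v\ne0$ with*
$$E+F=k^{d+1},\qquad E\cap F=\langle v\rangle,$$
*and conical spanning sets $X_E\subset\mathbb P(E)$ and $X_F\subset\mathbb P(F)$, both containing $v$, such that $X\subseteq X_E\cup X_F$.*

*Proof.* Take a minimal dependent subset of $X$ with at most $d+1$ points. It has at least three points, since $X$ is a set. Remove one point $b$ from it and extend the rest to a basis $e_0,\dots,e_d$ contained in $X$. In this basis, $S=\{i:b_i\ne0\}$ satisfies $2\le|S|\le d$. Write $x_S=\sum_{i\in S}x_ie_i$.

Make $X$ a graph by joining distinct points $x,y$ when $x_ty_t\ne0$ for some $t\notin S$. Let $Y$ be a connected component containing some $e_t$ with $t\notin S$.

*Claim: the vectors $x_S$ with $x\in Y$ span a space of dimension at most one.*

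Suppose not. Among all paths $x=z^0,z^1,\dots,z^m=y$ in $Y$ whose ends have $x_S,y_S$ independent, choose a shortest one. Fix $i,j\in S$ with $x_iy_j\ne x_jy_i$. For $1\le r\le m$, choose $t_r\notin S$ at which both $z^{r-1}$ and $z^r$ have nonzero coordinate. Minimality has two consequences.

- For $0<r<m$, the vector $z^r_S$ is a multiple of both $x_S$ and $y_S$, hence is zero.
- No vertex of the path other than $z^{r-1}$ and $z^r$ has nonzero $t_r$-coordinate, since that would give a shortcut. In particular, the $t_r$ are distinct.

Project from all basis vectors except $e_i,e_j,e_{t_1},\dots,e_{t_m}$. Each interior vertex $z^r$ becomes a combination of $e_{t_r}$ and $e_{t_{r+1}}$ with both coefficients nonzero. Now project further from $z^1,\dots,z^{m-1}$. This makes every $e_{t_r}$ a nonzero multiple of $e_{t_1}$ and leaves a plane with basis $e_i,e_j,e_{t_1}$. In this plane,

$$\begin{aligned}
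e_i,\ e_j,\ b&\ \longmapsto\ (1,0,0),\ (0,1,0),\ (b_i,b_j,0),\\
e_{t_1},\ x,\ y&\ \longmapsto\ (0,0,1),\ (x_i,x_j,\xi),\ (y_i,y_j,\eta),\qquad\text{with }\xi\eta\ne0 .
\end{aligned}$$

The first three are distinct points of a line. The last three are off that line, and they are not collinear because $x_iy_j\ne x_jy_i$. No conic contains all six. This contradiction proves the claim.

Let $v$ be a nonzero vector of the form $x_S$ with $x\in Y$. If there is none, let $v=b$. Put
$$T=\{t\notin S: e_t\in Y\},\qquad E=\langle e_u:u\notin T\rangle,\qquad F=\langle v\rangle+\langle e_t:t\in T\rangle .$$
Then $E+F=k^{d+1}$ and $E\cap F=\langle v\rangle$. Both subspaces are proper, because $1\le|T|\le d-1$.

A point of $X$ with nonzero $t$-coordinate, where $t\notin S$, lies in the same component as $e_t$. Together with the claim, this gives $X\setminus Y\subset\mathbb P(E)$ and $Y\subset\mathbb P(F)$.

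Let $X_E$ be the projection of $X$ to $\mathbb P(E)$ from $\langle e_t:t\in T\rangle$. It contains $X\setminus Y$, and it contains $v$ by the choice of $v$. Pick $l$ with $v_l\neq0$, and let $X_F$ be the projection of $X$ to $\mathbb P(F)$ from the complementary subspace $\langle e_u:u\notin T,\ u\ne l\rangle$. It contains $Y$, and it contains $v$ as the image of $e_l$. Both sets are projections of $X$, hence conical. ∎

To put the two pieces back together we use the usual smoothing $st=\varepsilon$ of a node.

**Lemma 6 (gluing).** *Suppose $E+F=k^{d+1}$ and $E\cap F=\langle v\rangle\neq0$, where $\mathbb P(E)$ and $\mathbb P(F)$ have dimensions $d_1,d_2\ge1$. If $(v,\mathbf x)$ is a limit tuple in $\mathbb P(E)$ and $(v,\mathbf y)$ is a limit tuple in $\mathbb P(F)$, then $(\mathbf x,\mathbf y)$ is a limit tuple in $\mathbb P^d$.*

*Proof.* We first check that $v$ can be held fixed when approximating. Let $U_E$ be the set of tuples $\mathbf x'$, of the same length as $\mathbf x$, such that $(v,\mathbf x')$ consists of distinct points on a rational normal curve of $\mathbb P(E)$. Define $U_F$ likewise.

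Choose a linear form $\lambda$ on $E$ with $\lambda(v)=1$. For $w$ in the affine chart $\lambda=1$, the automorphism $g_w(z)=z+\lambda(z)(v-w)$ sends $w$ to $v$, and $g_v$ is the identity. The morphism $(w,\mathbf x')\mapsto g_w\mathbf x'$ sends tuples of distinct points on rational normal curves into $U_E$. Hence $\mathbf x\in\overline{U_E}$, and similarly $\mathbf y\in\overline{U_F}$. Since limit tuples form a closed set, we may assume $\mathbf x\in U_E$ and $\mathbf y\in U_F$.

Parametrize the two curves as
$$v+\sum_{i=1}^{d_1}s^iu_i\qquad\text{and}\qquad v+\sum_{j=1}^{d_2}t^jw_j,$$
so that the points of $\mathbf x$ and $\mathbf y$ have finite nonzero parameters $s_\alpha$ and $t_\beta$. The vectors $v,u_i,w_j$ form a basis of $k^{d+1}$. Put
$$\Phi(s,t)=v+\sum_{i=1}^{d_1}s^iu_i+\sum_{j=1}^{d_2}t^jw_j .$$
For $\varepsilon\ne0$, the coordinates of $\Phi(s,\varepsilon/s)$ are nonzero multiples of $s^{-d_2},\dots,s^{d_1}$. So $\Phi$ maps the hyperbola $st=\varepsilon$ into a rational normal curve of $\mathbb P^d$. The points $\Phi(s_\alpha,\varepsilon/s_\alpha)$ and $\Phi(\varepsilon/t_\beta,t_\beta)$ lie on this curve. They depend polynomially on $\varepsilon$, and at $\varepsilon=0$ they form the tuple $(\mathbf x,\mathbf y)$. ∎

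## 5. Proof of the theorem

**(2) ⇒ (3).** Apply Lemmas 3 and 2.

**(1) ⇒ (3).** Any $n$ distinct points on a rational normal curve span $\mathbb P^d$ and satisfy (2), hence (3). Condition (3) is closed, so it holds on all of $V_{d,n}$.

**(3) ⇒ (1) and (2).** By Lemma 2, it suffices to prove the following by induction on $d\ge1$.

> A conical set $X\subset\mathbb P^d$ lies on a connected curve of degree $d$, and every tuple of points of $X$, with repetitions allowed, is a limit tuple.

If $X$ is in general position, as it always is for $d=1$, this follows from Lemma 4.

Otherwise split $X$ by Lemma 5. The dimensions $d_1,d_2$ of $\mathbb P(E),\mathbb P(F)$ are positive and sum to $d$. By induction, $X_E$ and $X_F$ lie on connected curves of degrees $d_1$ and $d_2$ in these subspaces. The two curves meet exactly at $v$, so their union is a connected curve of degree $d$ containing $X$.

After reordering, any tuple of points of $X$ has the form $(\mathbf x,\mathbf y)$, with $\mathbf x$ taken from $X_E$ and $\mathbf y$ from $X_F$. By induction $(v,\mathbf x)$ and $(v,\mathbf y)$ are limit tuples, so $(\mathbf x,\mathbf y)$ is one by Lemma 6. This completes the induction.

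Finally, the assertion about general position follows from Lemmas 2–4. ∎

## 6. The conjecture of Caminata, Giansiracusa, Moon and Schaffler

Let $Y_{d,n}\subseteq(\mathbb P^d)^n$ be the set of tuples lying on a hyperplane. The locus $W_{d,n}$ of [CGMS] is defined, in the form given in [CCS, §2.1], by the equations
$$[p_1p_2p_3][p_1p_4p_5][p_2p_4p_6][p_3p_5p_6]-[p_1p_2p_4][p_1p_3p_5][p_2p_3p_6][p_4p_5p_6]=0$$
for all $I,J$.

**Corollary.** *For all $d\ge2$ and $n\ge d+4$, we have $W_{d,n}=V_{d,n}\cup Y_{d,n}$ as sets.*

*Proof.* For six vectors in $k^3$, the displayed binomial is the classical bracket expression for $\pm D$ [St, Example 3.4.3]. Passing to the quotient as in Lemma 2, it equals $\pm\Pi_{I,J}$ in every dimension. On $Y_{d,n}$ all brackets vanish, and off $Y_{d,n}$ the theorem applies. ∎
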